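\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Hill}{\mathcal{H}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ident}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title{A short proof of Enochs Conjecture for deconstructible classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal S$ be a set of modules over any ring. We give a short proof that the class $\Filt(\mathcal S)$ is covering only if it is closed under direct limits. Bazzoni and \v Saroch proved this case of Enochs Conjecture when the modules in $\mathcal S$ are $\aleph_n$-presented for a fixed $n<\omega$, and for general $\mathcal S$ under an additional set-theoretic axiom. Our argument needs neither restriction. It examines the cover of one module, a product with bounded supports, using only the lemmas of Wakamatsu and Hill.

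The same argument proves the conjecture in ZFC for all classes $\Add(M)$.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question of approximation theory asks which classes of modules provide minimal right approximations, or covers. For the projective modules, Bass \cite{Bass} found that covers always exist exactly when direct limits of projective modules are projective. Enochs \cite{Eno} showed that any precovering class closed under direct limits is covering. The assertion that, conversely, covering classes are closed under direct limits is called Enochs Conjecture.

Angeleri H\"ugel, \v Saroch and Trlifaj \cite{AST} confirmed it for the left-hand class of a cotorsion pair whose right-hand class is closed under direct limits; see \cite{BPS} for a related algebraic approach. \v Saroch \cite{Sa} treated the classes $\Add(M)$, assuming either that $M$ is a direct sum of $\aleph_n$-generated modules or that there are enough non-reflecting stationary sets. Another conditional proof is given in \cite{CP}. Some hypothesis on the class is needed: Zhang \cite{Zh} has recently constructed a counterexample to the general conjecture, assuming that there are no measurable cardinals.

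The closest work to ours is that of Bazzoni and \v Saroch \cite{BS} on the deconstructible classes, that is, the classes $\Filt(\mathcal S)$ with $\mathcal S$ a set. Their main result \cite[Corollary~2.11]{BS} is the conjecture for $\mathcal S$ consisting of $<\!\aleph_n$-presented modules, where $n<\omega$. They first obtain closure under $\aleph_n$-directed limits from a criterion on locally split kernels. They then descend to $\aleph_0$, one cardinal at a time, by means of tree modules and a counting argument. For arbitrary $\mathcal S$, they use almost free trees, whose existence is derived from an axiom on non-reflecting stationary sets \cite[Corollary~3.5]{BS}.

In Section~\ref{sec:main}, we prove the conjecture in ZFC for every deconstructible class (Theorem~\ref{t:main}), and hence for every cotorsion pair generated by a set (Corollary~\ref{c:cot}). This contains both of the above cases of the conjecture from \cite{BS}. The proof is a single transfinite recursion followed by one application of the minimality of a cover. It uses no purity, tree modules, cardinal exponentiation or stationary sets, and no result of \cite{BS}.

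The idea is as follows. Present a well-ordered direct limit as $N/K$, where $N$ belongs to the covering class $\A$. We take the $\A$-cover $A\to X$ of a module $X$ which receives very many maps from $N$. Choosing one of these maps coordinate by coordinate, we lift its restriction to $K$ to an embedding $t\colon K\to A$ with cokernel in $\A$. Minimality of the cover forces $t$ to extend to $N$, and this makes $N/K$ a direct summand of $A/t(K)$.

The device of many maps from $N$ that branch along a filtration of $K$ is borrowed from the tree modules of \cite{Sa,BS}, which go back to Eklof and Shelah \cite{ES}. What is new is that we never show that the test module lies in $\A$; we choose the branch inside its cover instead.

In Section~\ref{sec:add}, the same recursion shows in ZFC that $M$ has a perfect decomposition whenever $\Add(M)$ is covering (Theorem~\ref{t:add}).

\section{Preliminaries}
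\label{sec:prelim}

We fix a ring $R$ and work in ZFC. Modules are right $R$-modules, and classes of modules are closed under isomorphisms.

Let $\A$ be a class of modules. A homomorphism $f\colon A\to X$ with $A\in\A$ is an \emph{$\A$-precover} if every homomorphism from a module in $\A$ to $X$ factors through $f$. It is an \emph{$\A$-cover} if, in addition, every endomorphism $e$ of $A$ with $fe=f$ is invertible. The class $\A$ is \emph{(pre)covering} if every module has an $\A$-(pre)cover.

A covering class $\A$ is closed under direct summands. Indeed, the cover $f$ of a direct summand of a module from $\A$ has a section $s$. Since $f(sf)=f$, the map $sf$ is invertible, so $f$ is an isomorphism.

A \emph{filtration} of a module $M$ is an increasing chain $(M_\alpha\mid\alpha\leq\sigma)$ of submodules which starts at $0$, ends at $M$ and takes unions at limit ordinals. It is an \emph{$\mathcal S$-filtration} if all its nonzero factors $M_{\alpha+1}/M_\alpha$ are isomorphic to members of $\mathcal S$. The modules having an $\mathcal S$-filtration form the class $\Filt(\mathcal S)$. Refining filtrations shows that $\Filt(\Filt(\mathcal S))=\Filt(\mathcal S)$. In particular, $\Filt(\mathcal S)$ is closed under extensions and direct sums.

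Every infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality \cite[Lemma~1.6]{AR}. By induction on cardinality, a class closed under direct limits of systems indexed by ordinals is therefore closed under all direct limits.

\smallskip

We need the following part of the Hill Lemma, \cite[Theorem~7.10]{GT}. Its standard proof is recalled to keep the argument self-contained.

\begin{lem}[Hill]\label{l:hill}
Let $\mu\geq|R|$ be an infinite cardinal, let $\mathcal S$ be a set of modules of cardinality at most $\mu$, and let $A\in\Filt(\mathcal S)$. Then there is a family $\Hill$ of submodules of $A$ such that
\begin{enumerate}
\item[(H1)] $\Hill$ contains $0$ and $A$ and is closed under unions of chains;
\item[(H2)] $H'/H\in\Filt(\mathcal S)$ whenever $H\subseteq H'$ are in $\Hill$;
\item[(H3)] every subset of $A$ of cardinality at most $\mu$ is contained in a member of $\Hill$ of cardinality at most $\mu$.
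\end{enumerate}
\end{lem}

\begin{proof}
Take an $\mathcal S$-filtration $(M_i\mid i\leq\sigma)$ of $A$, and submodules $G_i$ with $|G_i|\leq\mu$ and $M_{i+1}=M_i+G_i$. For $I\subseteq\sigma$, put $G(I)=\sum_{i\in I}G_i$, and call $I$ \emph{closed} if $G_i\cap M_i\subseteq G(I\cap i)$ for all $i\in I$. Let $\Hill=\{G(I)\mid I\text{ closed}\}$. The sets $\varnothing$ and $\sigma$ are closed, and so is any union of closed sets. This gives (H1). A subset of $\sigma$ of cardinality at most $\mu$ can be enlarged, in countably many steps, to a closed one of cardinality at most $\mu$. This gives (H3).

For (H2), write $H=G(I)$ and $H'=G(J)$ with $I\subseteq J$ closed, and put $I_j=I\cup(J\cap j)$. The continuous chain $(G(I_j)\mid j\leq\sigma)$ leads from $H$ to $H'$. It can grow only at $j\in J\setminus I$, where its factor is $G_j/(G_j\cap G(I_j))$. As $G_j/(G_j\cap M_j)\cong M_{j+1}/M_j$, it suffices to show that $G_j\cap G(I_j)=G_j\cap M_j$ for such $j$. The inclusion $\supseteq$ holds because $J$ is closed. Conversely, write $0\neq x\in G_j\cap G(I_j)$ as a finite sum of elements $x_i\in G_i$, $i\in I_j$, whose largest index $k$ is as small as possible. If $k>j$, then $k\in I$ and $x_k\in G_k\cap M_k\subseteq G(I\cap k)$, contrary to the choice of $k$. So $k<j$ and $x\in M_j$.
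\end{proof}

\section{The main theorem for deconstructible classes}
\label{sec:main}

Our other tool is Wakamatsu's lemma, cf.\ \cite[Lemma~5.13]{GT}, which we state as a lifting property.

\begin{lem}[Wakamatsu]\label{l:lift}
Let $\A$ be closed under extensions and let $f\colon A\to X$ be an $\A$-cover. Consider a commutative square
\[\xymatrix{Y \ar[r]^-{a} \ar[d]_-{i} & A \ar[d]^-{f} \\
Z \ar[r]_-{b} \ar@{-->}[ur]^-{c} & X}\]
in which $i$ is a monomorphism with cokernel in $\A$. Then there is $c\colon Z\to A$ with $ci=a$ and $fc=b$. If $i$ is split, closure under extensions may be replaced by closure under finite direct sums.
\end{lem}

\begin{proof}
Let $j\colon A\to P$ and $a'\colon Z\to P$ form the pushout of $a$ and $i$. Then $j$ is a monomorphism with the same cokernel as $i$, and it splits if $i$ does. So $P\in\A$. The map $P\to X$ induced by $f$ and $b$ therefore equals $fq$ for some $q\colon P\to A$. Since $fqj=f$, the map $qj$ is invertible, and $c=(qj)^{-1}qa'$ is as required.
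\end{proof}

The next proposition contains the whole of the new argument.

\begin{prop}\label{p:core}
Let $\mathcal S$ be a set of modules such that $\A=\Filt(\mathcal S)$ is covering. Let $\theta>0$ be a limit ordinal, and let $(K_\alpha\mid\alpha\leq\theta)$ be a filtration of a submodule $K$ of a module $N$. Suppose that, for every $\alpha<\theta$, we have $N/K_\alpha\in\A$ and $K_{\alpha+1}$ is a direct summand of $N$. Then $N/K\in\A$.
\end{prop}

\begin{proof}
Note that $N=N/K_0\in\A$. Also, $K_{\alpha+1}/K_\alpha$ is a direct summand of $N/K_\alpha$, so it lies in $\A$.

Fix an infinite cardinal $\mu$ bounding the cardinalities of $R$, $N$, $\theta$ and all members of $\mathcal S$. Let
\[X\subseteq\prod_{(\alpha,\xi)\in\theta\times\mu^+}N/K_\alpha\]
be the submodule of all elements with at most $\mu$ nonzero coordinates. Take an $\A$-cover $f\colon A\to X$, with coordinates $f_{\alpha,\xi}\colon A\to N/K_\alpha$, and a family $\Hill$ for $A$ as in Lemma~\ref{l:hill}.

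\smallskip
\noindent\emph{Step 1. Construction of $t\colon K\to A$.}
We shall choose ordinals $\xi_\alpha<\mu^+$ for $\alpha<\theta$. Once $\xi_\beta$ is known for all $\beta<\alpha$, where $\alpha\leq\theta$, define $u_\alpha\colon N\to X$ as follows. Its coordinate at $(\beta,\xi_\beta)$, for $\beta<\alpha$, is the projection $N\to N/K_\beta$, and its other coordinates are zero. The projections with $\beta\geq\alpha$ vanish on $K_\alpha$, so
\begin{equation}\label{e:agree}
u_\gamma\restriction K_\alpha=u_\alpha\restriction K_\alpha\qquad(\alpha\leq\gamma\leq\theta).
\end{equation}
Along with the $\xi_\alpha$, we recursively construct a continuous increasing chain $(H_\alpha\mid\alpha\leq\theta)$ of members of $\Hill$ of cardinality at most $\mu$, and homomorphisms $t_\alpha\colon K_\alpha\to A$, each extending the previous ones, such that
\[t_\alpha(K_\alpha)\subseteq H_\alpha,\qquad ft_\alpha=u_\alpha\restriction K_\alpha,\qquad\text{and, for $\alpha<\theta$,}\quad f_{\alpha,\xi_\alpha}(H_\alpha)=0.\]

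Start with $H_0=0$ and $t_0=0$. At limit ordinals take unions, which is allowed by (H1), \eqref{e:agree} and $|\theta|\leq\mu$. Suppose that $H_\alpha$ and $t_\alpha$ are given, with $\alpha<\theta$. The elements of $f(H_\alpha)$ involve at most $\mu$ coordinates altogether, so there is $\xi_\alpha<\mu^+$ with $f_{\alpha,\xi_\alpha}(H_\alpha)=0$. By \eqref{e:agree} and Lemma~\ref{l:lift}, applied to the inclusion $K_\alpha\subseteq K_{\alpha+1}$, the map $t_\alpha$ extends to $t_{\alpha+1}\colon K_{\alpha+1}\to A$ with $ft_{\alpha+1}=u_{\alpha+1}\restriction K_{\alpha+1}$. Finally, (H3) provides $H_{\alpha+1}$ containing $H_\alpha$ and $t_{\alpha+1}(K_{\alpha+1})$.

Put $t=t_\theta$, $u=u_\theta$ and $q_\alpha=f_{\alpha,\xi_\alpha}$. Then $ft=u\restriction K$, and for every $\alpha<\theta$,
\begin{equation}\label{e:q}
q_\alpha(H_\alpha)=0\qquad\text{and}\qquad q_\alpha t(x)=x+K_\alpha\quad(x\in K).
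\end{equation}

\smallskip
\noindent\emph{Step 2. The map $t$ is injective and $A/t(K)\in\A$.}
Injectivity follows from \eqref{e:q} with $\alpha=0$. For every $\alpha<\theta$, \eqref{e:q} also gives $H_\alpha\cap t(K)=t(K_\alpha)$. Using this at $\alpha+1$, together with the modular law, we get
\begin{equation}\label{e:modular}
H_{\alpha+1}\cap(H_\alpha+t(K))=H_\alpha+t(K_{\alpha+1}).
\end{equation}
The maps $t$ and $q_\alpha$ induce homomorphisms
\[K_{\alpha+1}/K_\alpha\overset{\bar t_\alpha}{\longrightarrow}H_{\alpha+1}/H_\alpha\longrightarrow N/K_\alpha,\]
whose composite is the inclusion, by \eqref{e:q}. This inclusion splits, so $\bar t_\alpha$ is a split monomorphism. Hence $\Coker\bar t_\alpha$ is isomorphic to a direct summand of $H_{\alpha+1}/H_\alpha$, and it lies in $\A$ by (H2). By \eqref{e:modular},
\[\frac{H_{\alpha+1}+t(K)}{H_\alpha+t(K)}\cong\frac{H_{\alpha+1}}{H_\alpha+t(K_{\alpha+1})}\cong\Coker\bar t_\alpha.\]
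Thus the modules $(H_\alpha+t(K))/t(K)$, $\alpha\leq\theta$, form an $\A$-filtration of $H_\theta/t(K)$. Since $A/H_\theta\in\A$ by (H2), we conclude that $A/t(K)\in\A$.

\smallskip
\noindent\emph{Step 3. The map $t$ extends to $N$.}
As $N\in\A$, there is $s\colon N\to A$ with $fs=u$. By Step~2, Lemma~\ref{l:lift} applies with $i=t$, $a=s\restriction K$ and $b=f$. It yields $e\colon A\to A$ with
\[et=s\restriction K\qquad\text{and}\qquad fe=f.\]
Since $f$ is a cover, $e$ is invertible. So $\tilde t=e^{-1}s\colon N\to A$ extends $t$ and satisfies $f\tilde t=u$. In particular, $q_0\tilde t=\ident_N$. The maps $\tilde t$ and $q_0$ therefore induce homomorphisms
\[N/K\longrightarrow A/t(K)\longrightarrow N/K\]
whose composite is the identity. Hence $N/K$ is isomorphic to a direct summand of $A/t(K)\in\A$, and so $N/K\in\A$.
\end{proof}

It remains to apply this to the usual presentation of a direct limit.

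\begin{thm}\label{t:main}
Let $\mathcal S$ be any set of modules. Then $\A=\Filt(\mathcal S)$ is covering if and only if it is closed under direct limits.
\end{thm}

\begin{proof}
The `if' part is classical: $\Filt(\mathcal S)$ is precovering for every set $\mathcal S$ \cite[Theorem~7.21]{GT}, and a precovering class closed under direct limits is covering \cite[Theorem~5.31]{GT}.

Let $\A$ be covering. We show by induction on the ordinal $\theta$ that every direct system $(C_\beta,\ g_{\gamma\beta}\colon C_\beta\to C_\gamma\mid\beta\leq\gamma<\theta)$ in $\A$ has its direct limit in $\A$. This is trivial unless $\theta$ is a nonzero limit ordinal. In that case, put $N=\bigoplus_{\beta<\theta}C_\beta$. For $\alpha\leq\theta$, let $K_\alpha\subseteq N$ consist of all finite sums of elements $x-g_{\gamma\beta}(x)$ with $\beta\leq\gamma<\alpha$ and $x\in C_\beta$. Then $(K_\alpha\mid\alpha\leq\theta)$ is a filtration of $K_\theta$, and
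\[N/K_\alpha\cong\Bigl(\varinjlim_{\beta<\alpha}C_\beta\Bigr)\oplus\bigoplus_{\alpha\leq\beta<\theta}C_\beta .\]
For $\alpha<\theta$, this module is in $\A$ by the inductive hypothesis. Moreover, $\varinjlim_{\beta\leq\alpha}C_\beta=C_\alpha$, so $N=K_{\alpha+1}\oplus\bigoplus_{\alpha\leq\beta<\theta}C_\beta$. Proposition~\ref{p:core} now gives $\varinjlim_{\beta<\theta}C_\beta\cong N/K_\theta\in\A$.
\end{proof}

Recall that the cotorsion pair $(\A,\mathcal B)$ \emph{generated} by a class $\mathcal S$ is defined as follows: $\mathcal B$ consists of the modules $B$ with $\Ext^1_R(S,B)=0$ for all $S\in\mathcal S$, and $\A$ consists of the modules $A$ with $\Ext^1_R(A,B)=0$ for all $B\in\mathcal B$. Taking $\kappa=\aleph_n$ below recovers \cite[Corollary~2.11]{BS}.

\begin{cor}\label{c:cot}
Let $R$ be any ring, $\kappa$ any infinite cardinal, and $\mathcal S$ a class of $<\!\kappa$-presented modules. Each of the following classes is covering if and only if it is closed under direct limits:
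\begin{enumerate}
\item $\Filt(\mathcal S)$;
\item the left-hand class of the cotorsion pair generated by $\mathcal S$;
\item the class of modules of projective dimension at most $m$, for any $m<\omega$.
\end{enumerate}
\end{cor}

\begin{proof}
Up to isomorphism, the $<\!\kappa$-presented modules form a set, so Theorem~\ref{t:main} gives (1). The classes in (2) and (3) are of the form $\Filt(\mathcal S')$ for a set $\mathcal S'$, by \cite[Theorem~7.13]{GT} and \cite[Lemma~8.9]{GT} respectively. Hence the theorem applies to them as well.
\end{proof}

\begin{rema}
Under their additional axiom, Bazzoni and \v Saroch also prove a statement that does not involve covers. It says that a deconstructible class closed under direct summands, and under direct limits of $\kappa$-continuous well-ordered systems for some regular $\kappa$, is closed under all direct limits \cite[Theorem~3.4]{BS}. We neither use nor reprove it. As they point out, it fails for the free abelian groups if there is a strongly compact cardinal. Our proof avoids this obstacle because Step~3 uses the minimality of a cover directly, without passing through such a closure property.
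\end{rema}

\section{The classes $\Add(M)$}
\label{sec:add}

The class $\Add(M)$ consists of the direct summands of direct sums of copies of $M$. It is always precovering, but it need not be closed under extensions. A submodule $\bigoplus_{i\in I}N_i$ of $N$ is a \emph{local direct summand} if all its finite subsums are direct summands of $N$. We say that $M$ has a \emph{perfect decomposition} if all local direct summands of modules in $\Add(M)$ are direct summands.

The following equivalence was obtained in \cite[Corollary~2.3]{Sa} under the extra hypotheses recalled in the introduction.

\begin{thm}\label{t:add}
For any module $M$, the following conditions are equivalent:
\begin{enumerate}
\item $\Add(M)$ is covering;
\item $M$ has a perfect decomposition;
\item $\Add(M)$ is closed under direct limits.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(3)$ is part of \cite[Theorem~1.4]{AS}, and $(3)\Rightarrow(1)$ is Enochs' theorem.

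Assume that $\A=\Add(M)$ is covering. Let $K=\bigoplus_{\beta<\theta}N_\beta$ be a local direct summand of $N\in\A$, where $\theta$ is a cardinal. We show by induction on $\theta$ that $K$ is a direct summand of $N$. So we may assume that $\theta$ is infinite and that $K_\alpha=\bigoplus_{\beta<\alpha}N_\beta$ is a direct summand of $N$ for all $\alpha<\theta$. Choose an infinite cardinal $\mu\geq|R|+|M|+|N|+\theta$, and define $X$ and $f\colon A\to X$ as in Proposition~\ref{p:core}.

By Walker's theorem \cite[Theorem~26.1]{AF}, a direct summand of a direct sum of $\mu$-generated modules is again such a direct sum. So $A$ is a direct sum of modules of cardinality at most $\mu$. The family $\Hill$ of all subsums satisfies (H1) and (H3), and consists of direct summands of $A$. Step~1 now applies without change, using the split case of Lemma~\ref{l:lift}.

As in Step~2, the map $t$ is injective, \eqref{e:modular} holds, and each $\bar t_\alpha$ is a split monomorphism. Both maps $H_{\alpha+1}\to H_{\alpha+1}/H_\alpha\to\Coker\bar t_\alpha$ are then split epimorphisms. Hence $H_{\alpha+1}=(H_\alpha+t(K_{\alpha+1}))\oplus Q_\alpha$ for some submodule $Q_\alpha$, and \eqref{e:modular} gives
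\[H_{\alpha+1}+t(K)=(H_\alpha+t(K))\oplus Q_\alpha.\]
It follows that $H_\theta=t(K)\oplus\bigoplus_{\alpha<\theta}Q_\alpha$. Since $H_\theta$ is a direct summand of $A$, the map $t$ has a left inverse $r\colon A\to K$, and its cokernel lies in $\A$. Step~3, again with the split case of Lemma~\ref{l:lift}, extends $t$ to $\tilde t\colon N\to A$. Then $r\tilde t$ is a retraction of $N$ onto $K$.
\end{proof}

\end{document}
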